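\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Q{{\mathbb Q}}
\def\e{\epsilon}
\def\fr{\mathfrak r}
\def\Leb{\mathrm{Leb}}

\begin{document}
\title{Moments and tails of the inradius\\ for the two-dimensional torus cut by a Brownian path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho(s)$ be the inradius and $\lambda_{1,s}$ the principal Dirichlet eigenvalue of $\T^2\backslash\beta[0,s]$, where $\beta$ is Brownian motion on the torus $\T^2$. We find, up to a factor $1+o(1)$ as $s\to\infty$, (i) every real moment of $\rho(s)$, with a transition at the fourth moment, and (ii) every positive moment of $\lambda_{1,s}$. In particular, $\E(\rho(s))\sim Cs^{-1/8}e^{-(\pi s)^{1/2}}$ and $\E(\lambda_{1,s})\sim C's^{1/4}e^{2(\pi s)^{1/2}}$. The first formula sharpens a theorem of van den Berg, Bolthausen and den Hollander, and the second proves a sharp form of one of their conjectures. We combine the limit law of Dembo, Rosen and Zeitouni with new tail bounds that are uniform in $s$, and with exact asymptotics for the moderate and large deviations of $\rho(s)$.

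\medskip\noindent
{\it AMS subject classifications.} 60J65, 60G70, 60F10, 35P15.\\
{\it Key words and phrases.} Brownian motion, inradius, cover time, spectrum, large deviations.
\end{abstract}

\section{Introduction and main results}

A long Brownian path splits the two-dimensional torus into many small regions with fractal boundaries. Van den Berg, Bolthausen and den Hollander \cite{BBH} found the logarithmic asymptotics of the expected inradius of the complement of the path, and conjectured those of its expected principal eigenvalue. Here we determine both expectations up to a factor $1+o(1)$. Section \ref{S1.1} recalls what is known. Sections \ref{S1.2} and \ref{S1.3} contain the results on moments and on tails, and Section \ref{S1.4} discusses them. The proofs are in Sections \ref{S2}--\ref{S4}.

\subsection{Inradius of a torus cut by a Brownian path}\label{S1.1}

Let $\beta$ be Brownian motion on $\T^2=\R^2/\Z^2$ with generator $\Delta$. Put
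\[
d_s(x)=\mathrm{dist}(x,\beta[0,s]),\qquad \rho(s)=\max_{x\in\T^2}d_s(x),
\]
and let $\lambda_{1,s}$ be the smallest Dirichlet eigenvalue of $-\Delta$ on $\T^2\backslash\beta[0,s]$. The laws of $\rho(s)$ and $\lambda_{1,s}$ do not depend on $\beta(0)$, which we take uniform unless stated otherwise. The $\e$-cover time is $T_\e=\inf\{s\colon\rho(s)\le\e\}$.

Building on \cite{DPRZ}, it was shown in \cite[Theorem 3]{BBH} that
\begin{equation}\label{old}
\E(\rho(s))=e^{-(1+o(1))(\pi s)^{1/2}},\qquad s\to\infty.
\end{equation}
More has since been learned about typical values. Put
\[
r(s)=s^{-1/8}e^{-(\pi s)^{1/2}}.
\]
Belius and Kistler \cite{BK} proved that $\rho(s)=s^{o(1)}r(s)$ in probability. Whether this holds in mean was left open in \cite[Section 1.4]{BBH2}. Recently Dembo, Rosen and Zeitouni \cite[Theorem 1.1]{DRZ} proved that there is a random variable $X_\star\in(0,\infty)$ such that, with $L=\log(1/\e)$ and in our time scale,
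\[
\lim_{\e\downarrow0}\P\big((4\pi T_\e)^{1/2}\le 2L-\tfrac12\log L+z\big)=\E\big(\exp(-X_\star e^{-2z})\big),\qquad z\in\R.
\]
(See \cite{LS,Zh} for random walk.) With $Z=\pi^{-1/2}X_\star$ this reads
\begin{equation}\label{DRZ}
\lim_{s\to\infty}\P\big(\rho(s)\le y\,r(s)\big)=\E\big(e^{-Zy^{-4}}\big),\qquad y>0.
\end{equation}
This is the only result on cover times that we use. By itself it gives no upper bound on any moment.

\subsection{Moments of the inradius and of the principal eigenvalue}\label{S1.2}

Below, $H\colon[2,\infty)\to(0,\infty)$ is the function in Theorem \ref{thsharp}.

\begin{theorem}\label{thmom}
Let $p\in\R$ and $s\to\infty$.\\
\textup{(a)} If $p<4$, then $\E(Z^{p/4})<\infty$ and $\E(\rho(s)^p)\sim\Gamma(1-p/4)\,\E(Z^{p/4})\,r(s)^p$. In particular,
\[
\E(\rho(s))\sim\Gamma(\tfrac34)\,\E(Z^{1/4})\,s^{-1/8}e^{-(\pi s)^{1/2}}.
\]
\textup{(b)} $\E(\rho(s)^4)\sim2H(2)\,e^{-4(\pi s)^{1/2}}$.\\
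\textup{(c)} If $p>4$ and $v=(2p-4)^{1/2}$, then
\[
\E(\rho(s)^p)\sim2\pi^{3/4}p\,(v-2)v^{-3/2}H(v)\,s^{1/4}e^{-2v(\pi s)^{1/2}}.
\]
\end{theorem}

\begin{theorem}\label{theig}
There is a $\kappa\in(0,\infty)$ such that $\E(\lambda_{1,s}^q)\sim\kappa^q\,\E(\rho(s)^{-2q})$ as $s\to\infty$, for every $q>0$. In particular,
\[
\E(\lambda_{1,s})\sim\kappa\,\Gamma(\tfrac32)\,\E(Z^{-1/2})\,s^{1/4}e^{2(\pi s)^{1/2}}.
\]
\end{theorem}

Theorem \ref{theig} proves \cite[Conjecture 1]{BBH}, which states that $s^{-1/2}\log\E(\lambda_{1,s})\to2\pi^{1/2}$. It also confirms the power $s^{1/4}$ predicted in \cite[Section 1.4]{BBH2}.

\subsection{Tails of the inradius}\label{S1.3}

\begin{theorem}\label{thtail}
There are $c,C\in(0,\infty)$, and $C_p<\infty$ for each $p<4$, such that for all $s\ge1$ and $y\ge1$,
\[
\textup{(a)}\quad\P\big(\rho(s)\le r(s)/y\big)\le Ce^{-cy^2},\qquad\qquad
\textup{(b)}\quad\P\big(\rho(s)\ge y\,r(s)\big)\le C_p\,y^{-p}.
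\]
\end{theorem}

\begin{theorem}\label{thsharp}
There is a continuous function $H\colon[2,\infty)\to(0,\infty)$ with the following property. Let $\delta>0$, $L=\log(1/\e)$ and $v=(4\pi s)^{1/2}/L$. Then, as $s\to\infty$,
\[
\P(\rho(s)\ge\e)\sim(v-2)H(v)\,\e^{-2}e^{-2\pi s/L},
\qquad\text{uniformly in }\ e^{s^\delta}r(s)\le\e\le e^{-\delta s^{1/2}}.
\]
\end{theorem}

\subsection{Discussion and open problems}\label{S1.4}

{\bf Large deviations.} For the cover time, Theorems \ref{thtail}(a) and \ref{thsharp} give, as $\e\downarrow0$,
\begin{align*}
\P(T_\e\le\gamma L^2/\pi)&\le C\exp\big(-cL^{-1/2}\e^{-2(1-\sqrt\gamma)}\big), &&0<\gamma<1,\\
\P(T_\e>\gamma L^2/\pi)&\sim2(\sqrt\gamma-1)H(2\sqrt\gamma)\,\e^{2(\gamma-1)}, &&\gamma>1.
\end{align*}
For random walk the two exponents were found, up to $o(1)$, in \cite{CGPV}. See also the recent preprints \cite{CoP} on deviation probabilities.

\medskip\noindent
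{\bf Optimality.} By Theorem \ref{thsharp}, Theorem \ref{thtail}(b) fails for $p=4$. The power $y^2$ in Theorem \ref{thtail}(a) cannot be increased either: with probability at least $\exp(-C\e^{-2})$ the path visits all cells of a grid of mesh $\e$, one after the other, in unit time. We have not proved a matching lower bound that is uniform in $s$. We also leave open the exact upper tail when $y\to\infty$ with $\log y=s^{o(1)}$. The quantities $H$ and $\kappa$ are defined by limits, and we have no closed form for them.

\medskip\noindent
{\bf Methods.} Lemma \ref{Poi} is a continuous-time form of the soft local times of \cite{PT}, which were applied to cover times in \cite{CGPV}. Deriving tail bounds from tightness has a precedent for the Gaussian free field \cite{D}. The planar model in Section \ref{S3} is a finite-volume version of the Brownian interlacements of \cite{CP}. Its analysis follows the barrier method of \cite{Br,BK} and the concentric decomposition of \cite{BL}. In Section \ref{S4.2} we compare two statistics by resampling excursions, a device also used in \cite{LS,Zh}.

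\section{Proof of Theorem \ref{thtail}}\label{S2}

The letters $c,C$ denote positive constants that may change from line to line. For $s\ge1$ and $0<\e<1$ we write throughout
\[
a=(4\pi s)^{1/2},\qquad L=\log(1/\e),\qquad\Lambda=\e^{-2}e^{-a^2/(2L)},\qquad\fr(u)=u^{-1/4}e^{-u/2}.
\]
Thus $r(s)$ is a constant multiple of $\fr(a)$. An open disc is \emph{vacant} if the path misses it.

\subsection{Local times}

Let $\mu$ be a finite sum of signed measures with bounded densities with respect to area, or to arc length on a circle. Let $\ell_\mu(t)$ be the continuous additive functional given formally by $4\pi\int_0^t\mu(\beta(u))\,du$. Then $\ell_\Leb(s)=a^2$. If $\sigma$ is the uniform probability measure on a circle with centre $x$, then $\ell_\sigma$ is the usual local time of $\log|\beta-x|$ at the corresponding level. By the It\^o--Tanaka formula,
\begin{equation}\label{mart}
\psi>0,\quad\Delta\psi=-2\pi\mu\qquad\Longrightarrow\qquad\psi(\beta(t))\exp\big(\tfrac12\ell_{\mu/\psi}(t)\big)\ \text{ is a local martingale.}
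\end{equation}
Let $G$ be the mean-zero solution of $\Delta G=2\pi(1-\delta_0)$ on $\T^2$, so that $G(x)=-\log|x|+c_0+O(|x|^2)$. We write $G\mu=G*\mu$.

\begin{lemma}\label{comp}
Let $\mu,\nu$ be probability measures such that $G(\mu-\nu)$ has oscillation at most $b$. Then, for any starting point and $u,t>0$,
\[
\P\big(\text{at some time }\ell_\nu\le u^2\text{ and }\ell_\mu\ge(u+t)^2\big)\le(1+t/u)\,e^{-t^2/(2b)}.
\]
\end{lemma}

\begin{proof}
Put $F=G(\mu-\nu)$, $\theta=t/(ub)$ and $\psi=1+\theta(F-\min F)\in[1,1+t/u]$. At a time as in the statement, the local martingale in \eqref{mart} is at least $\exp(\frac\theta2[u(u+t)-u^2])=e^{t^2/(2b)}$. Apply the maximal inequality.
\end{proof}

If $\rho(s)\ge\e$, then one of $C\e^{-2}$ fixed circles of radius $\e/2$ has local time zero. Lemma \ref{comp} with $\mu=\Leb$ and $u=1$ gives
\begin{equation}\label{one}
\P(\rho(s)\ge\e)\le Ca\,\e^{-2}\exp\big(-(a-1)^2/(2L+C)\big).
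\end{equation}
If $\nu$ is the average over two such circles at distance at least $ce^{-g}$, then $b\le(L+g)/2+C$. Hence, for $a\le CL$, $1\le g\le L/2$ and $L$ large,
\begin{equation}\label{two}
\P\big(\mathrm{diam}\{d_s\ge\e\}\ge e^{-g}\big)\le a\,e^{Cg}\Lambda^2.
\end{equation}

\subsection{A Poisson representation}

Let $B\subset B'$ be concentric discs whose radii have ratio $e^g$, and let $\sigma'$ be uniform on $\partial B'$. If an excursion from $\partial B'$ enters $B$, its \emph{core} is the part between its first and last visits to $\partial B$. Let $\mathsf R$ be the law of the core of a Brownian motion started uniformly on $\partial B$ and stopped on $\partial B'$. By the skew-product representation, the angle between the start of an excursion and the start of its core has the positive density
\[
K_g(\theta)=1+2\sum_{j\ge1}\frac{jg}{\sinh(jg)}\cos(j\theta)
\]
with respect to the uniform law.

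In the rest of Section \ref{S2}, $g=1$ and $B$ has radius at most $1/10$. For a core $\omega$ starting at angle $\theta$, put $\mu_\omega=K_1(\cdot-\theta)\sigma'$. Give each core $\omega$ of $\beta$ the \emph{label} $\ell_{\mu_\omega}(t)^{1/2}$, where $t$ is the time at which its excursion starts. Let $\Pi$ be the set of all labelled cores, rescaled so that $B$ is the unit disc.

\begin{lemma}\label{Poi}
$\Pi$ is a Poisson process with intensity $\mathsf R(d\omega)\,u\,du$. Discs $B'$ with disjoint closures give independent processes. Moreover, $\Pi$ is independent of the local times that the outward excursions from $\partial B'$, indexed by $\ell_{\sigma'}$, accumulate on a given larger concentric circle.
\end{lemma}

\begin{proof}
Index the excursions from the circles $\partial B'$ by the total local time on these circles. Excursions reach $B$ at rate $\frac12d\ell_{\sigma'}$, whatever their starting point. By the exit formula \cite{M}, the cores in $B'$ form a marked point process with the continuous compensator $\frac12d\ell_{\mu_\omega}\,\mathsf R(d\omega)$. The labelling is a predictable map, and by recurrence it carries this compensator to $\mathsf R(d\omega)\,u\,du$. A predictable map that carries a continuous compensator to a deterministic measure carries the point process to a Poisson process with that intensity \cite[Chapter 25]{K}. Applied to all discs at once, this gives the first two claims.

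For the last claim, consider one disc, and let $e^{g'}$ be the ratio of the radii of the larger circle and $\partial B'$. Outward excursions reach the larger circle at rate $d\ell_{\sigma'}/(2g')$ and accumulate there an exponential local time with mean $2g'$, whatever their starting point. So they can be included in the same mapping.
\end{proof}

Let $\Theta(\delta)$ be the supremum of the $u$ for which the cores in $\Pi$ with label at most $u$ leave a vacant disc of radius $\delta$ inside the unit disc. Put $\Theta_u=\Theta(\fr(u))$. Let $u^-$ and $u^+$ be the infimum and the supremum over $\omega$ of $\ell_{\mu_\omega}(s)^{1/2}$. By construction:
\begin{itemize}
\item if $\Theta(\delta)<u^-$, then at time $s$ there is no vacant disc of relative radius $\delta$ in $B$;
\item if $\Theta(\delta)>u^+$ and $\beta(0)\notin B'$, then there is one.
\end{itemize}

Let $f_1,f_2,\ldots$ list the functions $\cos\theta,\sin\theta,\cos2\theta,\ldots$. The formula for $K_1$ gives
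\begin{equation}\label{four}
\sup_\omega|\ell_{\mu_\omega}-\ell_{\sigma'}|\le\sum_{j\ge1}b_j|\ell_{f_j\sigma'}|,\qquad b_j=Ce^{-j/3}.
\end{equation}
Let $1\le t\le u$, and let $\tau$ be the time at which $\ell_{\sigma'}$ reaches $u^2$. Apply Lemma \ref{comp}, in both orders, to $\sigma'$ and $(1+f_j)\sigma'$, for which $b\le C$. It shows that $|\ell_{f_j\sigma'}(\tau)|\le3jut$ except with probability $Ce^{-cjt^2}$. Hence
\begin{equation}\label{conc1}
\P\big(\sup\nolimits_\omega|\ell_{\mu_\omega}(\tau)^{1/2}-u|\ge t\big)\le Ce^{-ct^2}.
\end{equation}
Comparing also $\sigma'$ with $\Leb$, we find for $B$ of radius $\varrho$ and $1\le t\le a$ that
\begin{equation}\label{conc2}
\P\big(u^-\le a-t\ \text{ or }\ u^+\ge a+t\big)\le Ce^{-ct^2/\log(1/\varrho)}.
\end{equation}
By translation invariance, a fixed disc of radius $1/10$ contains a vacant disc of radius $\e/20$ with probability at least $c\,\P(\rho(s)\ge\e)$. Therefore
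\begin{equation}\label{transfer}
\P(\rho(s)\ge\e)\le C\,\P\big(\Theta(\e/2)\ge a-t\big)+Ce^{-ct^2},\qquad1\le t\le a.
\end{equation}
Take $\e$ a small multiple of $r(s)$ and $t$ a large constant. Then \eqref{DRZ} yields a $C_0$ with
\begin{equation}\label{seed}
\P(\Theta_{u+C_0}>u)\ge c\qquad\text{for all large }u.
\end{equation}

\subsection{Lower tail}

We first show that
\begin{equation}\label{expm}
\sup_{u\ge1}\E\big(e^{(u-\Theta_u)/4}\big)<\infty.
\end{equation}
Let $t$ be large with $3t\le u$, and choose $s$ such that $a=u-2t$. In a disc $B$ of radius $1/10$ place $\lceil t\rceil^2$ disjoint pairs $B_i\subset B_i'$ of inner radius $c/t$. By \eqref{conc2}, \eqref{seed} and Lemma \ref{Poi}, the following hold except with probability $Ce^{-t}$: $u^->a-t$ for $B$; $u_i^+<a+t$ for all $i$; and at least two of the small discs have $\Theta_{a+t+C_0}>a+t$. For one of these two, $\beta(0)\notin B_i'$. So $B$ contains a vacant disc of relative radius $c\,\fr(a+t+C_0)/t\ge\fr(u)$, and hence $\Theta_u>a-t$ for $B$. Thus $\P(\Theta_u\le u-3t)\le Ce^{-t}$, which gives \eqref{expm}.

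Now tile $\T^2$ by $k^2$ squares $Q_i$, and put a pair $B_i\subset B_i'$ of inner radius $1/(10k)$ at the centre of each. We claim that
\begin{equation}\label{FK}
\E\Big(\exp\Big[\tfrac14\sum_i(u_i^+-a)\Big]\Big)\le e^{Ck^2},\qquad s\ge1,\ k\ge1.
\end{equation}
Let $\mu_{i0}=\sigma_i'-k^2\Leb|_{Q_i}$, $b_0=1$, and $\mu_{ij}=f_j\sigma_i'$ for $j\ge1$. By \eqref{four},
\[
\sum_i(u_i^+-a)\le\frac1{2a}\sum_i\big((u_i^+)^2-a^2\big)\le\frac1{2a}\sum_{j\ge0}b_j\sum_i|\ell_{\mu_{ij}}(s)|.
\]
By Jensen's inequality in $j$ and a sum over $2^{k^2}$ choices of signs, it suffices to bound $\E(e^{\ell_\mu(s)})$ by $e^{Ck^2}$ for $\mu=(C/a)\sum_i\pm\mu_{ij}$. Each $\mu_{ij}$ has total mass zero, so the trace and Poincar\'e inequalities in $W^{1,1}(Q_i)$ give $|\mu_{ij}(F)|\le Ck\int_{Q_i}|\nabla F|$. Hence $\mu(f^2)\le(Ck/a)\|\nabla f\|_2$ when $\|f\|_2=1$. The Feynman--Kac formula now gives
\[
\log\E\big(e^{\ell_\mu(s)}\big)\le s\sup_{\|f\|_2=1}\big[4\pi\mu(f^2)-\|\nabla f\|_2^2\big]\le Csk^2/a^2\le Ck^2,
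\]
which proves \eqref{FK}.

Put $u=a+A$. The event that $\beta(0)$ lies outside all $B_i'$ has probability at least $1/2$ and is independent of $\rho(s)$. On this event, $\rho(s)<\fr(u)/(10k)$ forces $\Theta_{u,i}\le u_i^+$ for all $i$. Write $u_i^+-\Theta_{u,i}=(u_i^+-a)+(u-\Theta_{u,i})-A$. The $\Theta_{u,i}$ are independent, so Cauchy--Schwarz, \eqref{expm} and \eqref{FK} give
\[
\P\Big(\rho(s)<\frac{\fr(a+A)}{10k}\Big)\le2\,\E\Big(\exp\Big[\tfrac18\sum_i(u_i^+-\Theta_{u,i})\Big]\Big)\le2e^{(C-A/8)k^2},
\]
with $C$ independent of $A$. Fix $A$ large and take $k=\lfloor cy\rfloor$ to get Theorem \ref{thtail}(a).

\subsection{Upper tail}

Fix $p\in(0,4)$ and $\gamma\in(0,2)$ with $p<2+\gamma$. Put $q(s,y)=\P(\rho(s)\ge yr(s))$. We show that a heavy tail at time $s$ produces a heavier one at a later time.

\begin{lemma}\label{rec}
There is a $q_0>0$ such that if $e^{-\sqrt a}\le q(s,y)\le q_0$, then there are $s'>s$ and $y'>0$ with $q(s',y')\ge2q(s,y)$ and $(y')^pq(s',y')\ge y^pq(s,y)$.
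\end{lemma}

\begin{proof}
Put $\e=yr(s)$, $k=\lceil q(s,y)^{-1/2}\rceil$ and $t=A(\log k)^{1/2}$, with $A$ a large constant. Then $k$ is large and $\log k\le\sqrt a$. Define $s'$ by $a'=(4\pi s')^{1/2}=a+\gamma\log k$. Use the same $k^2$ pairs of discs as above, and start $\beta$ outside all of them. By \eqref{transfer} there are events $A_i\subset\{\Theta_i(\e/2)\ge a-t\}$, depending only on $\Pi_i$, with probability exactly $ck^{-2}$.

Let $\tau_i$ be the time at which $\ell_{\sigma_i'}$ reaches $(a-3t)^2$. Let $Y_i^2$ be the local time that the outward excursions from $\partial B_i'$ accumulate before $\tau_i$ on the concentric circle of radius $1/3$. By Lemma \ref{Poi} and its proof, $Y_i$ is independent of $\Pi_i$, and $Y_i^2$ is a Poisson sum of exponentials. The density of $Y_i$ at $w>0$ is
\[
(x/g')\,e^{-(x^2+w^2)/(2g')}I_1(xw/g'),\qquad x=a-3t,\quad g'=\log k+O(1).
\]
Since $I_1(w)\sim e^w(2\pi w)^{-1/2}$, the event $A_i'=\{Y_i>a'+t\}$ has probability $k^{-\gamma^2/2+o(1)}$ as $k\to\infty$.

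Except with probability $k^{-6}$, the following hold: at most $\log k$ of the independent events $A_i$ occur; all the circles of radius $1/3$ have local time less than $(a'+t)^2$ at time $s'$ (Lemma \ref{comp}); and, for each $i$, all labels in $B_i'$ before $\tau_i$ are less than $a-2t$ (by \eqref{conc1}). In that case $A_i\cap A_i'$ implies that $s'<\tau_i$, and hence that $\rho(s')\ge\e/(20k)$. Therefore
\[
\P\big(\rho(s')\ge\e/(20k)\big)\ge\frac1{\log k}\Big(\sum_i\P(A_i)\P(A_i')-k^{-4}\Big)=k^{-\gamma^2/2+o(1)}.
\]
Since $r(s)\ge k^{\gamma/2}r(s')$, this bounds $q(s',y')$ from below for $y'=yk^{\gamma/2-1}/20$. So
\[
\frac{q(s',y')}{q(s,y)}\ge k^{2-\gamma^2/2+o(1)},\qquad\frac{(y')^pq(s',y')}{y^pq(s,y)}\ge k^{(1-\gamma/2)(2+\gamma-p)+o(1)}.
\]
Both exponents are positive.
\end{proof}

By \eqref{DRZ} there is a $y_0$ with $q(s,y_0)\le q_0$ for all $s\ge1$. If $q(s,y)\ge e^{-\sqrt a}$, then we apply Lemma \ref{rec} repeatedly until $q(s',y')>q_0$. At that point $y'\le y_0$, so $y^pq(s,y)\le y_0^p$. If $q(s,y)<e^{-\sqrt a}$ and $y\le e^{\sqrt a/4}$, then $y^pq(s,y)\le1$. Finally, if $y>e^{\sqrt a/4}$, then \eqref{one} gives $q(s,y)\le Cae^{4L-2a}\le Ca^2y^{-4}\le C_py^{-p}$. This proves Theorem \ref{thtail}(b).

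\section{Proof of Theorem \ref{thsharp}}\label{S3}

We condition on a given disc of radius $\e$ being vacant, and compute the probability that $d_s$ attains its maximum there. Sections \ref{S3.1}--\ref{S3.2} do this in a planar model, and Sections \ref{S3.3}--\ref{S3.4} transfer the result to the torus. Fix $\eta\in(0,1/10]$ and $V>2$. Constants may depend on both.

\subsection{A planar model}\label{S3.1}

Call $h(w)=\log|w|$ the \emph{level} of $w\in\R^2$. Let $D_t=\{h<t\}$ and $\mathcal A_k=D_{k+1}\backslash D_k$, and let $\sigma_t$ be uniform on $\partial D_t$. Take the rotation-invariant Poisson process of Brownian excursions from $\partial D_n$ into $D_n$ in which the mean number of paths reaching level $t<n$ is $x^2/(2(n-t))$. Delete the paths that hit $\overline D_0$. We write $\Q=\Q_{n,x}$ for the resulting law and its expectation. Let $d(w)$ be the distance from $w$ to the paths, and put
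\[
X_t=(\ell_{\sigma_t})^{1/2},\qquad X_n=x,\qquad S_t=X_t-2t,\qquad z=x-2n,
\]
where local times are summed over all paths. We need three facts.

\medskip\noindent
{\bf Radial law.} By the Ray--Knight theorem, $(X_{n-t})_{t\ge0}$ is a Bessel process of dimension $0$ conditioned to vanish by time $n$. From $y$ at level $k$ it vanishes in time with probability $e^{-y^2/(2k)}$. By Girsanov's theorem (see \cite[Chapter XI]{RY}), on $\{X_k>0\}$ the law of $(X_t)_{k\le t\le n}$ therefore has density
\begin{equation}\label{dens}
\Big(\frac{xk}{nX_k}\Big)^{1/2}\exp\Big(-\frac38\int_k^nX_t^{-2}\,dt\Big)1_{\{\min_{[k,n]}X>0\}}
\end{equation}
with respect to the standard Brownian bridge from $0$ at time $0$ to $x$ at time $n$.

\medskip\noindent
{\bf Markov property.} Let $m\le n$ and $g\ge1$. Given $(X_t)_{t\ge m}$,
\begin{equation}\label{Markov}
\begin{gathered}
\text{the joint law of $(X_t)_{t\le m}$ and the paths in $D_{m-g}$ is within}\\
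\text{$CX_m^2e^{-g}$ in total variation of their law under $\Q_{m,X_m}$.}
\end{gathered}
\end{equation}
Indeed, the radial excursions below level $m$ have exactly the law that they have under $\Q_{m,X_m}$. On average at most $X_m^2/(2g)$ of them reach level $m-g$. On its way there, each gains an independent Gaussian angle whose variance $\vartheta$ is the hitting time of $g$ by a three-dimensional Bessel process. Replacing this angle by a uniform one costs $C\,\E(e^{-\vartheta/2})=Cg/\sinh g$ in total variation. After these replacements the two laws agree.

\medskip\noindent
{\bf Exponential moments.} Let $G_n$ be the Dirichlet Green operator of $D_n\backslash\overline D_0$, normalised by $\Delta G_n\mu=-2\pi\mu$. If $\mu$ has compact support in this annulus and $\psi=h+G_n\mu>0$ there, then
\begin{equation}\label{exp}
\Q\big(\exp(\tfrac12\ell_{\mu/\psi})\big)\le\exp\big(x^2\mu(h)/(2n^2)\big).
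\end{equation}
To see this, take a level $t<n$ above the support of $\mu$. A Brownian motion from $w\in\partial D_t$ leaves the annulus at level $n$ with probability $t/n$. By \eqref{mart}, the expectation of $\exp(\frac12\ell_{\mu/\psi})$ on that event is at most $\psi(w)/n$. By the exponential formula for Poisson processes, the logarithm of the left-hand side of \eqref{exp} is at most $x^2\sigma_t(G_n\mu)/(2n(n-t))$. Finally, $\sigma_t(G_n\mu)=(n-t)\mu(h)/n$.

\medskip
From now on $1\le x/n\le V$. Call an integer $k\in[1,n-5]$ \emph{good} if the following hold, and \emph{bad} otherwise:
\begin{itemize}
\item[(i)] the oscillation of $S$ on $[k,k+1]$ is at most $k^\eta$;
\item[(ii)] $d\le\exp(k^\eta/10)$ on $\overline D_0$, and some path contains a loop around $0$ in $\mathcal A_k$;
\item[(iii)] if $S_k\ge k^\eta$, then $d<1$ on $\mathcal A_k$;
\item[(iv)] if $S_k\le-k^\eta$, then $d>\exp(k^\eta/10)$ somewhere in $\mathcal A_k$.
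\end{itemize}
This depends only on $(X_t)_{t\le k+1}$ and on the paths in $D_{k+2}$.

\begin{lemma}\label{good}
$\Q(k\text{ is bad})\le Ce^{-k^c}$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. With $\mu=-\sigma_k/2$, \eqref{exp} gives $\Q(e^{-X_k^2/(2k)})\le e^{-k/4}$, so
\begin{equation}\label{low}
\Q(X_k\le k/2)\le e^{-k/8}.
\end{equation}
On $\{X_k>k/2\}$ the density \eqref{dens} is bounded, which takes care of (i). The number of paths reaching level $t$ is Poisson with mean $\frac{x^2}2(\frac1{n-t}-\frac1n)\ge t/2$. Each path reaching level $k$ makes a loop as in (ii) with probability at least $c$. This takes care of (ii).

Let $\nu$ be a probability measure with bounded density relative to the uniform law on a circle of radius $\varrho\le e^{k-1}$ centred in $\mathcal A_k$. The whole-plane logarithmic potential of $\nu-\sigma_k$ is bounded on $\partial D_0\cup\partial D_n$. Hence, by the maximum principle,
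\[
-C\le G_n(\nu-\sigma_k)\le\log(e^k/\varrho)+C,\qquad|(\nu-\sigma_k)(h)|\le C.
\]
In both uses of \eqref{exp} below, this shows that $\psi>0$ on $\{h\ge k-1\}$. On $\{0<h<k-1\}$, $\psi$ is harmonic and therefore positive as well.

For (iii), take $\varrho=1/2$ and $\mu=(1-C_1/k)(\sigma_k-\nu)$ with $C_1$ large. Then $\psi\le k+C$ on $\partial D_k$, so
\[
\Q\big(\ell_\nu=0,\,S_k\ge k^\eta\big)\le C\exp\big(-(1-C/k)(2k+k^\eta)^2/(2k)\big)\le Ce^{-2k-2k^\eta}.
\]
Sum this over a net of $Ce^{2k}$ circles.

For (iv), place $k$ disjoint pairs $B_i\subset B_i'$ in $\mathcal A_k$, with $g=1$ and inner radius $e^k/k$. Take $\mu=\mu_{i,\omega}-\sigma_k$. By \eqref{exp}, except with probability $Ce^{-k^\eta/2}$,
\[
\frac{\ell_{\mu_{i,\omega}}}{k+\log k+C}\le\frac{X_k^2}{k-C}+k^\eta.
\]
We use this for all $i$ and for $k$ equally spaced starting angles of $\omega$. Since $\log K_1$ is Lipschitz, on $\{S_k\le-k^\eta\}$ we get $\ell_{\mu_{i,\omega}}\le4k^2-3k^{1+\eta}+O(k\log k)$ for all $i$ and $\omega$.

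Run the paths that reach level $k+2$ one after the other, followed by infinitely many independent copies. They are Doob transforms of Brownian motion by $h$, so the compensator in the proof of Lemma \ref{Poi} changes by a factor $1+O(1/k)$. Defining the labels from the new compensator, we again obtain independent Poisson processes $\Pi_i$. All labels of the original paths are then less than $u=2k-k^\eta/2$. By \eqref{seed}, except with probability $e^{-ck}$, some $B_i$ contains a vacant disc of radius $e^k\fr(u+C_0)/k>\exp(k^\eta/10)$.
\end{proof}

\subsection{A ballot estimate}\label{S3.2}

Let $m$ be an integer with $10\le n-m\le(\log n)^3$, and put $R=e^{m+1}$. Call $w$ a \emph{peak} if $d(w)\ge2$ and $w$ is the lexicographically first maximiser of $d\wedge R$ on $\overline B_w(R)$. Its \emph{mark} is $\xi=(\xi_1,\xi_2)$. Here $\xi_1=d(w)\wedge R$, and $\xi_2$ is the largest value of $\lambda_1(\Omega)^{-1/2}$ over the components $\Omega\subset B_w(R)$ of the complement of the paths that have inradius at least $2$ (zero if there are none). Being a peak, and the mark, are determined by the paths in $\overline B_w(2R)$. Let $\mathcal P$ be the event that $D_0$ contains a peak, with mark $\xi$, and put
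\[
W_k=\Big\{\max_{\overline D_0}\,(d\wedge R)=\max_{\overline D_k}\,(d\wedge R)\Big\},\qquad\zeta=(z_++n^\eta)/n.
\]
Note that $\mathcal P\subset W_m$.

\begin{proposition}\label{ballot}
\textup{(a)} $\Q(W_m)\le C\zeta$. If $z<-4n^\eta$, then $\Q(W_m)\le Ce^{-n^c}$.\\
\textup{(b)} There are finite measures $\nu_v$ on $\R^2$, $v\ge2$, such that $(n/z)\,\Q(\mathcal P,\,\xi\in\cdot)\to\nu_v$ in total variation whenever $n\to\infty$, $x/n\to v$ and $z\ge n^{2\eta}$.\\
\textup{(c)} There is a $k$ such that $\Q(d<1\text{ on }D_{m+2}\backslash D_k)\ge cz/n$ for all large $n$ and $z\ge n^{2\eta}$.
\end{proposition}

\begin{proof}
{\bf 1.} For a Brownian bridge $S$ from $y$ at time $i\ge1$ to $y'$ at time $i'$,
\begin{equation}\label{bar}
\P\big(S_t\ge-4t^\eta\text{ on }[i,i']\big)\le C(y_++i^\eta)(y'_++(i')^\eta)/(i'-i).
\end{equation}
Indeed, put $f(t)=4t^\eta$. By the Cameron--Martin formula, the density of $S+f$ with respect to the bridge with the same end points is at most $\exp(\int|f''|b)$, where $b$ is the path minus its chord. That bridge is positive with probability at most $2(y+f(i))_+(y'+f(i'))_+/(i'-i)$. Conditioned on positivity it is a three-dimensional Bessel bridge, so $b$ is dominated by the norm of a centred three-dimensional Brownian bridge. Since $\int_1^\infty|f''(t)|t^{1/2}dt<\infty$, the density has bounded conditional mean.

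\medskip\noindent
{\bf 2.} For large $j$ define
\begin{gather*}
E_j^-=\{S_t\ge-4t^\eta\text{ on }[j,n]\},\qquad E_j^0=\{S_t>0\text{ on }[j,n]\},\\
E_j^+=\{S_i\ge2i^\eta\text{ for all integers }i\in[j,n]\}.
\end{gather*}
On $E_j^-$ the density \eqref{dens} is bounded, so \eqref{bar} gives $\Q(E_j^-)\le C_j\zeta$. Let $F_j$ be the union of the events $\{i\text{ is bad}\}\cap E_{2i}^-$ for $j\le i\le n/4$, the events $\{i\text{ is bad}\}$ for $n/4<i\le n-5$, and the event that $S$ oscillates by more than $n^\eta$ on $[m,n]$.

By \eqref{Markov} and Lemma \ref{good} (with $2V$ for $V$), on $E_{2i}^-$ the conditional probability that $i$ is bad given $(X_t)_{t\ge2i}$ is at most $Ce^{-i^c}+1_{\{X_{2i}>4Vi\}}$. Use \eqref{bar} on $[2i,n]$ and integrate over $X_{2i}$. The remaining events in $F_j$ are bounded by Lemma \ref{good}, \eqref{dens} and \eqref{low}. We get
\begin{equation}\label{Fj}
\Q(F_j)\le Ce^{-j^c}\zeta+Ce^{-n^c}.
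\end{equation}

If $W_k$ holds and $i<k\le m$ is good, then (ii) and (iv) force $S_i>-i^\eta$, and so $S\ge-2i^\eta$ on $[i,i+1]$. It follows that, for $j\le k\le m$,
\begin{equation}\label{incl}
\text{off }F_j,\text{ each of }W_m,\ W_k\cap E_k^0\text{ and }E_j^0\text{ implies }E_j^-\text{ and that all }i\ge j\text{ are good.}
\end{equation}
Indeed, a largest bad $i\ge j$ would be at most $n/4$, and $E^-_{2i}$ would hold, which is excluded off $F_j$. Fixing $j$ gives the first bound in (a). If $z<-4n^\eta$, then all the events $E_i^-$ are empty, which gives the second.

\medskip\noindent
{\bf 3.} Let $k\ge2j$. On $E_j^-\backslash E_k^+$ we have $|S_i|\le4i^\eta$ for some integer $i\ge k$. For $i\le n/2$ the bridge does this with probability at most $Ci^{\eta-1/2}$, and \eqref{bar} on $[j,i]$ and on $[i,n]$ gives further factors $C_ji^{\eta-1}$ and $Ci^\eta\zeta$. For $i>n/2$ we condition on the last such $i$ and use \eqref{bar} on $[j,i]$. Summing,
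\begin{equation}\label{rep}
\Q(E_j^-\backslash E_k^+)\le C_j\big(k^{3\eta-1/2}\zeta+n^{\eta-1}\big).
\end{equation}

Now let $z\ge n^{2\eta}$, so that $\zeta\sim z/n$. By \eqref{dens} and the reflection principle, $\Q(E_j^0)\ge cz/n$ for large $n$, with $c$ independent of $j$. Choose first $j$ and then $k$ large. By \eqref{Fj}--\eqref{rep}, with probability at least $cz/(2n)$ the event $E_k^+$ holds and all $i\ge k$ are good. By (iii) this proves (c).

\medskip\noindent
{\bf 4.} Let $\mathcal G_k$ be the event that $E_k^+\cap E_k^0$ holds and all $i\ge k$ are good. Off $F_j$, the event $E_k^0$ follows from the other two conditions. So \eqref{Fj}--\eqref{rep} give
\begin{equation}\label{loc}
\lim_{k\to\infty}\limsup_{n\to\infty}\ (n/z)\,\Q\big([W_m\cup(W_k\cap E_k^0)]\backslash\mathcal G_k\big)=0.
\end{equation}
Let $\mathcal P_k\subset W_k$ be the event that the lexicographically first maximiser $w$ of $d$ on $\overline D_k$ lies in $D_0$ and has $2\le d(w)<e^k$. Define its mark $\xi^k$ using the components contained in $D_{k+1}$. These depend only on the paths in $D_{k+2}$. On $\mathcal G_k$, properties (ii) and (iii) show that $\mathcal P=\mathcal P_k$ and $\xi=\xi^k$. By \eqref{loc} we may therefore replace $\Q(\mathcal P,\xi\in A)$ by $\Q(\mathcal P_k\cap E_k^0,\xi^k\in A)$.

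Condition on $(X_t)_{t\ge2k}$. The error from \eqref{Markov} is at most $Ck^3e^{-k}\zeta$. On $E_{2k}^0$ the exponential in \eqref{dens} lies in $[1-C/k,1]$. Up to these errors, $(n/z)\,\Q(\mathcal P_k\cap E_k^0,\xi^k\in A)$ equals
\[
\int_{4k}^\infty\Q_{2k,y}\big(\mathcal P_k\cap E_k^0,\,\xi^k\in A\big)\Big(\frac{2kx}{ny}\Big)^{1/2}\varphi_n(y)\,\frac nz\Big(1-e^{-2(y-4k)z/(n-2k)}\Big)\,dy,
\]
where $\varphi_n$ is the normal density with mean $2kx/n$ and variance $2k(1-2k/n)$. As $n\to\infty$ this converges, uniformly in $A$, to a limit that depends only on $k$, $v$ and $A$. By (a), all the errors tend to zero when $n\to\infty$ and then $k\to\infty$. So these limits form a Cauchy sequence in total variation, and (b) follows.
\end{proof}

\subsection{The torus with a vacant disc}\label{S3.3}

Let $3/2\le a/L\le V$ and $\e\downarrow0$. Let $T$ be the hitting time of $\overline B_0(\e)$. Uniformly in $0\le t\le CL^2$,
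\begin{equation}\label{avoid}
\P(T>t)\sim\exp\big(-2\pi t/(L+c_0)\big).
\end{equation}
To see this, put $\psi(x)=2\pi\sum_{j\in\Z^2}e^{2\pi ij\cdot x}/(\lambda-4\pi^2|j|^2)$ for small $\lambda>0$. Then $\Delta\psi=-\lambda\psi$ away from $0$, and $\psi=2\pi/\lambda-G+O(\lambda)$ uniformly. So the large component of $\{\psi>0\}$ has principal eigenvalue $\lambda$, and lies between the complements of the discs with radii $\exp(c_0-2\pi/\lambda\pm C\lambda)$. By spectral decomposition, the probability of staying in it up to time $t$ lies between $e^{-\lambda t}(\int\psi)^2/\int\psi^2=(1-o(1))e^{-\lambda t}$ and $e^{-\lambda t}$. Domain monotonicity gives \eqref{avoid}.

It is convenient to stop at time $\tilde s=s+U$, with $U$ independent and uniform on $[0,1]$. Put
\[
p_\e=\P(T>\tilde s),\qquad\hat\P=\P(\,\cdot\mid T>\tilde s),\qquad g=\lceil(\log L)^2\rceil,\qquad n_1=\lfloor L\rfloor-2g.
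\]
We magnify the torus by $1/\e$ and apply the notation of Sections \ref{S3.1}--\ref{S3.2} to $\beta[0,\tilde s]$.

\begin{lemma}\label{Palm}
\textup{(a)} Let $L/3\le n\le n_1$. After a change of $\hat\P$ by $O(L^{-10})$ in total variation, the following holds. Given $X_n$ and the path outside $D_{n+g}$, the process $(X_t)_{t\le n}$ and the path in $D_{n-g}$ have the law that they have under $\Q_{n,X_n}$.\\
\textup{(b)} $\hat\P(|X_{n_1}-a|>g^2)=O(L^{-10})$.
\end{lemma}

\begin{proof}
(a) Take $B=D_n$ and $B'=D_{n+g}$. Before magnification $B'$ has area at most $\pi e^{-2g}$. By reversibility, \eqref{avoid} and the bound $\P_x(T>t)\le C\,\P(T>(t-1)_+)$,
\[
\P(T>s,\,\beta(t)\in B')\le Ce^{-2g}p_\e,\qquad0\le t\le s+1.
\]
Let $\hat s$ be the moment at which the time spent outside $B'$ reaches $s+U$. Given $\beta$, the laws of $\tilde s$ and $\hat s$ differ in total variation by at most twice the time spent in $B'$ up to $s+1$. At a cost $O(L^2e^{-2g})$ we may therefore stop at $\hat s$ instead, and assume that $\beta(0)\notin B'$.

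First work under $\P$. Condition on $U$ and on the path with the interiors of the excursions from $\partial B'$ that enter $B$ removed. This determines the path outside $B'$ and the number $M$ of cores before $\hat s$. Each core hits $\overline D_0$ with probability $g/(n+g)\ge1/L$ given the past, so $\P(M>L^3,T>\hat s)\le Ce^{-L^2}$. This is negligible, since $p_\e\ge e^{-CL}$. The cores are conditionally independent. Each has a density with respect to $\mathsf R$ that is proportional to a product of two values of $K_g$, and hence equals $1+O(ge^{-g})$. So for $M\le L^3$ we may replace them by independent samples from $\mathsf R$, with a \emph{multiplicative} error $1+O(L^3ge^{-g})$.

After this replacement, and given also $X_n$, the radial excursions below level $n$ form a Poisson process, and the angular motions are independent of them. Conditioning on $T>\hat s$ reweights the conditioning data by $e^{-X_n^2/(2n)}$ and deletes the excursions that reach level $0$. In particular, $X_n^2>L^3$ is negligible. Replacing the angles as in the proof of \eqref{Markov} costs $O(L^3e^{-g})$.

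(b) Let $n=n_1$, $F=G(\Leb-\sigma_n)$ and $\theta\in\{0,2\}$. Apply \eqref{mart} with
\[
\psi=1+(h_+\wedge n)+\theta(F-F(0)),\qquad\mu=(1-\theta)\sigma_n+\theta\,\Leb-\sigma_0.
\]
We have $F-F(0)=o(1)$ on $\overline D_n$ and $|F|\le Cg$. So $1/2\le\psi\le L+Cg$, and $n\le\psi\le L$ on $\partial D_n$. Since $\ell_{\sigma_0}=0$ before time $T$, both $\exp(X_n^2/(2L))$ and $\exp(a^2/(L+Cg)-X_n^2/(2n))$ have expectation at most $CL$ on $\{T>\tilde s\}$. As $p_\e\asymp e^{-a^2/(2L)}$, Markov's inequality gives $\hat\P(|X_n^2-a^2|>Lg^2)\le e^{Cg-g^2/2}$.
\end{proof}

Define peaks on the magnified torus with $m=n-2g$. Two peaks are more than $R$ apart, and $d>1$ on the open unit disc around a peak. So, for any translation-invariant functional $\Phi\ge0$ of a peak and the path,
\begin{equation}\label{Camp}
\E\Big(\sum_{\text{peaks}}\Phi\Big)=\frac{p_\e}{\pi\e^2}\,\hat\E(\Phi;\mathcal P).
\end{equation}

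\subsection{Completion of the proof}\label{S3.4}

Take $n=n_1$, and now write $z=a-2L$. Then $\Lambda=e^{-2z-z^2/(2L)}$, and $S_n=z+O(g^2)$ by Lemma \ref{Palm}(b). The variable $U$ can be removed from the estimates below because $\rho(s+U)\le\rho(s)\le\rho(s-1+U)$.

If $\rho(\tilde s)\ge2\e$, then $d>1$ and $W_m$ hold around every point of the unit disc about a global maximiser of $d$. So $\P(\rho(\tilde s)\ge2\e)\le p_\e\hat\P(W_m)/(\pi\e^2)$, and Proposition \ref{ballot}(a) gives
\begin{equation}\label{upper}
\P(\rho(s)\ge\e)\le C\Lambda\,(z_++L^\eta)/L.
\end{equation}

Next let $z\ge L^{3\eta}$ and $a/L\to v$. Let $F$ be the event that $\{d_s\ge\e\}$ has diameter at least $e^{-5g}$. By \eqref{two}, $e^{Cg}\P(F)=o(\Lambda/L)$ for every $C$. There are never more than $Ce^{8g}$ peaks. Off $F$ there is exactly one if $\rho(\tilde s)\ge2\e$, with $\xi_1=\rho(\tilde s)/\e$, and none otherwise. Hence \eqref{Camp}, Lemma \ref{Palm} and Proposition \ref{ballot}(b) give
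\begin{equation}\label{tail}
\P\big(\rho(\tilde s)\ge b\e\big)=\frac{p_\e}{\pi\e^2}\,\frac zL\,\big[\nu_v(\xi_1\ge b)+o(1)\big],\qquad b\ge2.
\end{equation}

To see that $\nu_v\ne0$, consider the set of points with $d>1$ around which the event in Proposition \ref{ballot}(c) holds. Before magnification its expected area is at least $cp_\e z/L$. Its area is at most $\pi e^{2k}\e^2$ off $F$, is at most $Ce^{8g+2k}\e^2$ in any case, and vanishes unless $\rho(\tilde s)>\e$. So $\P(\rho(\tilde s)>\e)\ge c\Lambda z/L$, and \eqref{tail} with $\e/2$ in place of $\e$ shows that $\nu_v\neq0$.

By \eqref{avoid}, $p_\e/\e^2\sim e^{c_0v^2/2}\Lambda$. Halving $\e$ multiplies $\Lambda$ by $(4+o(1))2^{v^2/2}$. So \eqref{tail} with $b=2$ and $\eta$ small gives Theorem \ref{thsharp}, with
\[
H(v)=4\pi^{-1}(2e^{c_0})^{v^2/2}\,\nu_v(\R^2).
\]
Uniformity and the continuity of $H$ follow because the limit holds along every admissible sequence with $a/L\to v$.

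\section{Proof of Theorems \ref{thmom}--\ref{theig}}\label{S4}

\subsection{Moments of the inradius}

By \eqref{DRZ}, $\rho(s)/r(s)$ converges in law to $(Z/\mathcal E)^{1/4}$, where $\mathcal E$ is an independent standard exponential variable. By Theorem \ref{thtail}, its $p$-th power is uniformly integrable for every real $p<4$. This proves Theorem \ref{thmom}(a).

For $p\ge4$ we use
\[
\E(\rho(s)^p)=p\int_0^\infty e^{-pL}\,\P\big(\rho(s)\ge e^{-L}\big)\,dL.
\]
$\bullet$ Let $p=4$. With $z=a-2L$ we have $e^{-4L}=e^{-2a+2z}$ and $e^{-4L}\Lambda=e^{-2a-z^2/(2L)}$. Three ranges contribute $o(e^{-2a})$: the range $z<-a^{1/4}$ trivially, the range $|z|\le a^{1/4}$ by \eqref{upper}, and the range $z>a^{3/4}$ by \eqref{one}. In the remaining range $L\sim a/2$, and by Theorem \ref{thsharp} its contribution is asymptotic to
\[
4H(2)\,e^{-2a}\int_0^\infty\frac{2z}a\,e^{-z^2/a}\,\frac{dz}2=2H(2)\,e^{-2a}.
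\]
This proves (b).

\medskip\noindent
$\bullet$ Let $p>4$ and $v=(2p-4)^{1/2}>2$. The function $(p-2)L+a^2/(2L)$ attains its minimum $av$ at $L=a/v$, where its second derivative is $v^3/a$. By \eqref{one}, the range $|L-a/v|>a^{3/4}$ is negligible. Theorem \ref{thsharp} and Laplace's method give
\[
\E(\rho(s)^p)\sim p\,(v-2)H(v)\,(2\pi a/v^3)^{1/2}e^{-av},
\]
which is (c).

\subsection{Moments of the principal eigenvalue}\label{S4.2}

By domain monotonicity, $\lambda_{1,s}\le C\rho(s)^{-2}$. So, by Theorem \ref{thtail}(a), all positive powers of $r(s)^2\lambda_{1,s}$ are uniformly integrable. It remains to find a $\kappa$ such that $r(s)^2\lambda_{1,s}$ and $\kappa\,r(s)^2\rho(s)^{-2}$ have the same limit law. By monotonicity in $s$, and since $r(s+1)\sim r(s)$, we may work at time $\tilde s$. Take $\eta=1/10$.

Suppose that $\rho(\tilde s)$ is small, and let $\Omega$ be a component of the complement of the path, with inradius $\varrho$. From any point of $\Omega$, an independent Brownian motion makes a loop that crosses the path within time $\varrho^2$ with probability at least $c$. Hence $\lambda_1(\Omega)\ge c\varrho^{-2}$. So there is a $b_0\ge2$ such that only components of inradius at least $2\e$ can have $\lambda_1(\Omega)^{-1/2}\ge b_0\e$.

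\medskip\noindent
{\bf 1. Definition of $\kappa$.} In the setting of \eqref{tail} take $z\sim L^{1/2}$, so that $v=2$. By Lemma \ref{good}, peaks that are not surrounded by a loop in $\mathcal A_{m-1}$ contribute negligibly to \eqref{Camp}. Off $F$, such a loop encloses all components of inradius at least $2\e$. So for $b\ge b_0$, \eqref{tail} also holds with $\lambda_{1,\tilde s}^{-1/2}$ and $\xi_2$ in place of $\rho(\tilde s)$ and $\xi_1$. Replacing $\e$ by $b'\e$ multiplies the prefactor in \eqref{tail} by $(1+o(1))(b')^{-4}$. Therefore $\nu_2(\xi_1\ge b)$ and $\nu_2(\xi_2\ge b)$ are both multiples of $b^{-4}$ for $b\ge b_0$. They are positive because $\nu_2\ne0$ and $\lambda_{1,s}\le C\rho(s)^{-2}$. Define $\kappa$ by
\begin{equation}\label{kappa}
\nu_2(\xi_2\ge b)=\nu_2(\xi_1\ge\kappa^{1/2}b)\qquad\text{for large }b.
\end{equation}

\medskip\noindent
{\bf 2. Peaks are isolated.} Now let $\e=\delta r(s)$ with $\delta>0$ fixed, so that $p_\e/\e^2\asymp L$. Take $n=\lfloor L/2\rfloor$ and $m=n-2g$. Let $J=\{n^{1/5}\le S_n\le n^{3/4}\}$. Let $I$ be the event that $d<1$ on $D_{n+3g}\backslash D_{n-3g}$ and that the path contains a loop around $0$ in $\mathcal A_{n-3g}$.

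By Lemma \ref{Palm} at level $n_1$, the path in $D_{n+4g}$ may be studied under $\Q_{n_1,x}$ with $x=2n_1+O(g^2)$. Then \eqref{dens}, \eqref{low} and Lemma \ref{good} give
\[
\hat\P(|S_n|\le n^{1/5})\le Cn^{-3/10},\qquad\hat\P(|S_n|>n^{3/4})+\hat\P(J\backslash I)=O(L^{-10}).
\]
Together with Lemma \ref{Palm}(a) at level $n$ and Proposition \ref{ballot}(a), this yields
\begin{equation}\label{iso}
\hat\P\big(W_m\backslash(I\cap J)\big)\le Cn^{-3/10}n^{-4/5}=o(1/L).
\end{equation}

So the set of points with $d>1$ around which $W_m\backslash I$ holds has expected area $o(1)$ in the magnified torus. Divide $\{d\ge2\}$ into classes by linking points at distance at most $R$. If $w$ maximises $d$ on a class, then $W_m$ holds around every point of $B_w(1)$. Hence, with probability tending to $1$, for every class $I$ holds around some point of $B_w(1)$. Then the class, and all components that meet it, lie in $B_w(R/3)$, and the class contains a peak. Consequently, with probability tending to $1$, for $b\ge b_0$,
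\begin{equation}\label{equiv}
\rho(\tilde s)\ge b\e\iff\text{some peak has }\xi_1\ge b,\qquad
\lambda_{1,\tilde s}^{-1/2}\ge b\e\iff\text{some peak has }\xi_2\ge b.
\end{equation}

\medskip\noindent
{\bf 3. Comparison.} Fix a Borel set $A\subset\R^2$ with $\alpha=\nu_2(A)/\nu_2(\R^2)\in(0,1)$. For a peak $w$, let $\Phi_w\in[0,1]$ be a fixed function of the collection of marks of the other peaks. On $\mathcal P\cap I$ the other peaks are those outside $D_{n+3g}$, and these peaks and their marks are determined by the path outside $D_{n+g}$. In \eqref{Camp} we restrict to $J$ by \eqref{iso}, condition on that part of the path and on $X_n$, and use Lemma \ref{Palm}(a) and Proposition \ref{ballot}(b). Doing this for both $A$ and $\R^2$, we get
\begin{equation}\label{res}
\E\Big(\sum_w1_{\{\xi(w)\in A\}}\Phi_w\Big)=(\alpha+o(1))\,\E\Big(\sum_w\Phi_w\Big)+o(1).
\end{equation}

Let $N$ be the number of peaks, and $N_A$ the number with mark in $A$. If $\Phi_w$ indicates that no other mark is in $A$, then the left-hand side of \eqref{res} is at most $1$. So $\E(N;N_A=0)$ is bounded. Taking $A=\{\xi_1\ge b\}$ with $b$ large and using \eqref{DRZ}, we see that $N$ is tight.

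Next let $\Phi_w$ indicate that there are $k-1$ other peaks, $j$ of them with mark in $A$. For $P_j=\P(N=k,N_A=j)$, \eqref{res} becomes
\[
(1-\alpha)(j+1)P_{j+1}=\alpha(k-j)P_j+o(1),\qquad0\le j<k.
\]
Hence $P_0=(1-\alpha)^k\,\P(N=k)+o(1)$, and by tightness $\P(N_A=0)=\E((1-\alpha)^N)+o(1)$. The main term depends on $A$ only through $\nu_2(A)$. By \eqref{kappa} and \eqref{equiv}, for large $b$,
\[
\P\big(\lambda_{1,\tilde s}^{-1/2}<b\delta\,r(s)\big)-\P\big(\rho(\tilde s)<\kappa^{1/2}b\delta\,r(s)\big)\to0.
\]
Since $\delta>0$ is arbitrary, the two limit laws agree. This proves Theorem \ref{theig}.

\end{document}
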